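# The optimal accuracy of polylogarithmic formulas for Bose-Einstein condensation in harmonic traps

Claude

*Autonomous unpublished manuscript*

**Abstract:** We construct finite sums of polylogarithms which give the condensate, the internal energy and the specific heat of an ideal Bose gas in a harmonic trap with a proven relative error. The bound is the same for all particle numbers and temperatures, including the $\lambda$-like peak, and holds in both the grand canonical and the canonical ensemble. With $r\ge4$ orders of polylogarithm at each of the $M$ lowest excited levels, the smallest possible error is $\rho^{-M}$ up to powers of $M$, where $\ln\rho=r\,\mathrm{arcosh}\,(1+2\sin(\pi/r))$. Our formulas attain this rate. No other choice of arguments converges faster than geometrically, so of order $\ln(1/\eta)$ terms are necessary and sufficient for a relative accuracy $\eta$. The construction extends to anisotropic traps.

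&nbsp;

Since Bose-Einstein condensation was first seen in a trapped atomic gas [1], measurements of the transition have become precise enough for the finite number of atoms to matter [2,3]. The reference system for such experiments is the ideal gas in an oscillator potential. We first take the trap to be isotropic with frequency $\omega$. Energies are counted from the ground state in units of $\hbar\omega$, the specific heat $C$ is in units of $k_B$, and $b=\hbar\omega/k_BT$. Level $n$ has degeneracy $g_n=(n+1)(n+2)/2$, and the excited levels enter only through

$$z(x)=\sum_{n\ge1}g_ne^{-nx}=(1-e^{-x})^{-3}-1 .\tag{1}$$

At fugacity $\lambda$ the grand partition function is given by

$$\ln\Xi=-\ln(1-\lambda)+\sum_{j\ge1}\frac{\lambda^j}{j}\,z(jb).\tag{2}$$

The particle number is $N=N_0+N_e$, and the condensate, the excited particles and the energy are

$$N_0=\frac{\lambda}{1-\lambda},\qquad N_e=\sum_{j\ge1}\lambda^jz(jb),\qquad U=-\sum_{j\ge1}\lambda^jz'(jb).\tag{3}$$

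A term $x^{-p}e^{-nx}$ in $z$ contributes $b^{-p}\mathrm{Li}_p(\lambda e^{-nb})$ to $N_e$. Approximating $z$ by finitely many such terms therefore puts the thermodynamics in closed form.

The semiclassical approximation keeps only $x^{-3}$. Grossmann and Holthaus [4] and Ketterle and van Druten [5] included the next term, and Kirsten and Toms [6] expanded the sums by contour integration. Haugerud, Haugset and Ravndal [7] used Euler-Maclaurin summation from the first excited level. Their formulas for $N_e$ and $U$ amount to

$$z(x)\simeq e^{-x}\left(\frac1{x^3}+\frac5{2x^2}+\frac3x+\frac{31}{24}+\frac x4\right).\tag{4}$$

They found very good agreement with numerical summation near the transition. The relative error of (4) is nevertheless unbounded, since its ratio to $z$ grows like $x/12$ at large $x$.

Later work has treated anisotropic traps [8] and carried the expansions to higher order [9,10]. For the canonical ensemble there are saddle-point methods [11,12], limit theorems [13] and large deviation estimates [14]. To our knowledge, none of these gives a closed formula with a relative error bound uniform in $N$ and $T$. Nor has it been determined how accurate such a formula can be.

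We answer both questions for the family

$$\tilde z(x)=\sum_{n=1}^{M}\sum_{l=0}^{r-1}a_{nl}\,x^{l-3}e^{-nx},\qquad r\ge4,\tag{5}$$

with real constants $a_{nl}$. Equation (4) is a member with $M=1$ and $r=5$. A tilde will mark any quantity computed from (2) with $\tilde z$ in place of $z$. Thus

$$\begin{aligned}\tilde N_e&=\sum_{n,l}a_{nl}\,b^{l-3}\,\mathrm{Li}_{3-l}(\lambda e^{-nb}),\\ \tilde U&=\sum_{n,l}a_{nl}\,b^{l-4}\left[(3-l)\,\mathrm{Li}_{4-l}(\lambda e^{-nb})+nb\,\mathrm{Li}_{3-l}(\lambda e^{-nb})\right].\end{aligned}\tag{6}$$

Exact and approximate quantities are compared at the same $N$ and $T$. In the grand canonical ensemble this means that the approximate fugacity solves the approximate number equation. In the canonical ensemble $\tilde Z_N$ is the coefficient of $\lambda^N$ in $\tilde\Xi$. The letter $K$ will denote positive constants which depend only on $r$ and may change from line to line. Define

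$$\rho=\exp\left[r\,\mathrm{arcosh}\left(1+2\sin\frac\pi r\right)\right],\tag{7}$$

so that $\rho\approx452$ for $r=4$ and $\rho\approx1169$ for $r=5$. We prove three results.

*First, for every sufficiently large $M$ the coefficients defined by (15) below give*

$$\left|\tilde Q/Q-1\right|\le K M^{4r+3}\rho^{-M},\qquad Q=N_0,\ N_e,\ U,\ C,\tag{8}$$

*for all $N$ and all $T>0$, in both ensembles.* In particular, the height of the specific heat peak is reproduced with this accuracy for every $N$.

*Second, the rate is optimal. For any coefficients in (5), either ensemble, and each of $Q=N_e,U,C$,*

$$\sup_{N,T}\left|\tilde Q/Q-1\right|\ge K^{-1}M^{-2r-2}\rho^{-M}.\tag{9}$$

*Third, let $\tilde z=x^{-3}\sum_ap_a(x)e^{-ax}$ be real, with arbitrary complex shifts $a$ satisfying $\mathrm{Re}\,a>0$ and polynomials $p_a$. Let $P=\sum_a(1+\deg p_a)\ge1$ be the number of terms. Then, for the same quantities and with an absolute constant $\gamma$,*

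$$\sup_{N,T}\left|\tilde Q/Q-1\right|\ge e^{-\gamma P}.\tag{10}$$

Both lower bounds remain true if $N$ is restricted to exceed any given number. Since (8) with $r=4$ uses $4M$ terms, the number needed for a uniform accuracy $\eta$ is of exact order $\ln(1/\eta)$.

Our starting point is the exact form of Euler-Maclaurin summation, the Abel-Plana formula [15]. If $\psi$ is analytic for $\mathrm{Re}\,u\ge1$ and bounded there by a power of $|u|$ times $e^{-x\,\mathrm{Re}\,u}$ with $x>0$, then

$$\sum_{u=1}^\infty\psi(u)=\int_1^\infty\psi(u)\,du+S[\psi],\tag{11}$$

$$S[\psi]=\frac{\psi(1)}2+i\int_0^\infty\frac{\psi(1+iy)-\psi(1-iy)}{e^{2\pi y}-1}\,dy .\tag{12}$$

The functional $S$ is defined for any analytic $\psi$ of polynomial growth. Taylor expansion at $u=1$ turns it into the usual derivative corrections. We will use a rational interpolant at many levels in place of the Taylor polynomial.

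The tools for this are classical. End corrections based on several nodes go back to Gregory, and a modern version is given in [16]. Rational interpolation with reflected poles and its contour remainder are treated by Walsh [17]. Products like $\chi$ below are standard in the theory of Müntz polynomials [18].

It is useful to treat dimensions $d=1$ and $d=3$ together, with $r\ge d+1$. We write

$$z_d(x)=(1-e^{-x})^{-d}-1=e^{-x}\sum_{u\ge0}G(u)e^{-ux},\qquad G(u)=\binom{u+d}{d-1},$$

where $G$ is a polynomial of degree $d-1$. For $m=M-1\ge3$ put

$$\chi(u)=\prod_{k=1}^m\left(\frac{u-k}{u+k}\right)^r,\qquad w(u)=\chi(u)\,[(u+1)(u+2)(u+3)]^r,\tag{13}$$

$$R(u,x)=w(u)\sum_{k=1}^m\operatorname*{Res}_{t=k}\frac{e^{-tx}}{w(t)(u-t)} .\tag{14}$$

The function $R$ is a combination of the terms $x^le^{-kx}$ with $l<r$ and $1\le k\le m$. Its coefficients are real rational functions of $u$, with poles only at $-4,\dots,-m$. Our approximation is

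$$\tilde z_d(x)=e^{-x}\left\{d+\int_1^\infty G(u)e^{-ux}du+x^{-d}\,S\!\left[G\,(-\partial_u)^dR\right]\right\}.\tag{15}$$

For $d=3$ this has the form (5). Its coefficients follow from partial fractions and the Hurwitz zeta function, since

$$S[(u+k)^{-s}]=\zeta(s,k+1)-\frac{(k+1)^{1-s}}{s-1}$$

for integers $s\ne1$ and $k\ge0$. The case $s=1$ does not occur.

To find the remainder $\Delta_d=z_d-\tilde z_d$, introduce for $\mathrm{Re}\,u>0$ and real $x$

$$I(u,x)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{e^{-tx}\,dt}{w(t)(u-t)} .\tag{16}$$

On the imaginary axis $|w(t)|\ge|t+1|^{3r}$, and $3r\ge d+5$. The Cauchy-Schwarz inequality therefore gives $|\partial_x^lI|\le1$ for $l\le d+4$ and $\mathrm{Re}\,u\ge1/2$. These derivatives are continuous in $x$.

For $x\le0$ we close the contour to the left, where $1/w$ has no poles, and find $I=0$. Hence all these derivatives vanish at $x=0$. For $x\ge0$ we close it to the right and find $wI=e^{-ux}-R$. Now (11), together with $x^de^{-ux}=(-\partial_u)^de^{-ux}$, gives

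$$\Delta_d(x)=e^{-x}x^{-d}J(x),\qquad J(x)=S\!\left[G\,(-\partial_u)^d(wI)\right].\tag{17}$$

Fix $l\le d+4$ and let $\psi=G(-\partial_u)^d(w\,\partial_x^lI)$, so that $J^{(l)}=S[\psi]$. Because $r>d$, this function vanishes at $u=1,\dots,m$. Let $c=\lfloor m/\sqrt2\rfloor$. Integrating by parts $d$ times shows that $\int_1^c\psi\,du=0$, since $G^{(d)}=0$ and the boundary terms vanish.

The expression (12) is an integral of $\psi/(e^{-2\pi iu}-1)$ upwards from $u=1$, plus an integral of $\psi/(e^{2\pi iu}-1)$ downwards. We deform both paths so that they first follow $[1,c]$, where the zeros of $\psi$ cancel the poles. The two kernels add up to $-1$, so this segment contributes nothing. We obtain

$$J^{(l)}(x)=\int_\Gamma\frac{\psi\,du}{e^{-2\pi iu}-1}+\int_{\bar\Gamma}\frac{\psi\,du}{e^{2\pi iu}-1},\tag{18}$$

where $\Gamma$ is the curve $u=\sqrt{c^2+y^2}+iy$ with $y\ge0$, and $\bar\Gamma$ is its mirror image.

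The size of the integrand is governed by the functions

$$\phi(\tau)=\int_0^1\ln\left|\frac{\tau+s}{\tau-s}\right|ds,\qquad h(\tau)=r\phi(\tau)+2\pi\,\mathrm{Im}\,\tau\tag{19}$$

on the first quadrant. For $u$ in this quadrant, $\ln|(u+s)/(u-s)|$ is nonnegative and has a single maximum in $s>0$. The maximum lies at $s=|u|$ and is at most $\ln(2|u|/\mathrm{Im}\,u)$. The sum of such a function over $s=1,\dots,m$ differs from its integral over $[0,m]$ by at most its maximum. Thus

$$\Big|\ln|\chi(u)|+rm\,\phi(u/m)\Big|\le r\ln\frac{2|u|}{\mathrm{Im}\,u}.\tag{20}$$

Evaluating the integral in (19) shows that $h=\mathrm{Re}\,H$, where $H$ is analytic and

$$H'(\tau)=r\ln(1-\tau^{-2})-2\pi i,\qquad H(\tau)=\tau H'(\tau)+r\ln\frac{\tau+1}{\tau-1}.\tag{21}$$

We have $|1-\tau^{-2}|>1$ exactly when $\mathrm{Re}\,\tau^2<1/2$. On each horizontal line, $h$ is therefore largest on the hyperbola $\mathrm{Re}\,\tau^2=1/2$. Along this hyperbola

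$$\frac{dh}{d\,\mathrm{Im}\,\tau}=2\pi-r\arg(1-\tau^{-2}),$$

and the argument decreases from $\pi$ to $0$. So the minimum $h_*$ along the hyperbola is taken at the point $\tau_*$ where $1-\tau_*^{-2}=e^{2\pi i/r}$.

By (21), $h_*=r\ln\sigma$ with $\sigma=|(\tau_*+1)/(\tau_*-1)|>1$. Since $|\tau_*^2-1|=|\tau_*|^2$,

$$\sigma+\frac1\sigma=\frac{2(|\tau_*|^2+1)}{|\tau_*|^2}=2\left(1+2\sin\frac\pi r\right).$$

Hence $e^{h_*}=\rho$, the constant in (7).

We can now bound (18) for large $m$. Let $u\in\Gamma$ have height $y$. Cauchy's estimates give

$$\frac{|\psi(u)|}{e^{2\pi y}-1}\le Ke^{-2\pi y}(m+y)^{d-1+3r}\max_{|v-u|\le3}|\chi(v)| .$$

For $y<1$ we have here used $\psi(c)=0$ and estimated $\psi'$.

At fixed real part, $|\chi(v)|$ increases with $|\mathrm{Im}\,v|$. We may therefore replace $v$ by $v'=\mathrm{Re}\,v+i\max(1,|\mathrm{Im}\,v|)$ and apply (20). The point $v'/m$ is within $5/m$ of the point $\tau_y$ of height $y/m$ on the hyperbola. The gradient of $\phi$ is bounded there, because the hyperbola stays away from $0$ and $1$. The integrand is consequently at most $K(m+y)^{d-1+4r}e^{-mh(\tau_y)}$, and the same holds on $\bar\Gamma$. As $mh(\tau_y)\ge\max(mh_*,2\pi y)$, integration gives

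$$|J^{(l)}(x)|\le KM^{d+4r}\rho^{-M},\qquad l\le d+4,\quad x\ge0 .\tag{22}$$

All these derivatives of $J$ vanish at the origin, so

$$x^{-d}J(x)=\frac1{(d-1)!}\int_0^1(1-s)^{d-1}J^{(d)}(sx)\,ds .$$

Differentiating this up to twice and using (17) and (22), we arrive at

$$|\Delta_d^{(k)}(x)|\le\epsilon_d\min(1,x^{4-k})\,e^{-x},\qquad k=0,1,2,\qquad\epsilon_d=KM^{d+4r}\rho^{-M}.\tag{23}$$

We next turn this into bounds on the thermodynamics. Some care is needed, because the specific heat falls steeply at the transition and the fugacity is itself approximate. We will show that if $\Delta=z-\tilde z$ satisfies

$$|\Delta|\le\epsilon\min(1,x)e^{-x},\qquad|\Delta'|\le\epsilon e^{-x},\qquad|\Delta''|\le\epsilon e^{-x},\qquad\epsilon\le\tfrac1{100},\tag{24}$$

then $N_0$, $N_e$, $U$ and $C$ have relative errors at most $17\epsilon$ in both ensembles. With (23), this proves (8). Each of $z$, $-z'$ and $z''$ is at least $e^{-x}$, so (24) implies that each has relative error at most $\epsilon$.

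Consider first the condensate in the grand canonical ensemble. Since $\tilde z>0$, the approximate number equation has a unique solution $\tilde\lambda$. Subtracting the two number equations gives

$$(\tilde N_0-N_0)+\big(N_e(\tilde\lambda)-N_e(\lambda)\big)=\sum_{j\ge1}\tilde\lambda^j\Delta(jb).$$

The two terms on the left have the same sign, and the right side is at most $\epsilon\tilde N_0$ in magnitude. Therefore

$$(1+\epsilon)^{-1}\le\tilde N_0/N_0\le(1-\epsilon)^{-1}.\tag{25}$$

The mean occupation $\nu$ of any one-particle state obeys $d\ln\nu/d\ln N_0=(1+\nu)/(1+N_0)\in(0,1]$. Changing $\lambda$ to $\tilde\lambda$ thus multiplies the exact $N_e$ and $U$ by factors within the limits (25). Replacing $z$ by $\tilde z$ at fixed fugacity multiplies them by factors between $1-\epsilon$ and $1+\epsilon$. Their total relative errors are below $3\epsilon$.

The specific heat follows by differentiating $U$ at fixed $N$. With $f=1+z$, one finds

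$$C=b^2\left(W_2-\frac{W_1^2}{W_0}\right),\qquad W_k=(-1)^k\sum_{j\ge1}j\lambda^jf^{(k)}(jb),\tag{26}$$

and the same formula holds with tildes. The cancellation in (26) is never severe. For a single oscillator the variance of the energy is at least the square of its mean. For three independent oscillators it is then at least a third of the square of the mean, which says that

$$f'^2\le\tfrac34ff''.\tag{27}$$

By the Cauchy-Schwarz inequality, $W_1^2\le\frac34W_0W_2$. Hence $b^2W_2\le4C$ and $b^2W_1^2/W_0\le3C$. At fixed fugacity each $W_k$ has relative error at most $\epsilon$, so the relative error of $C$ is at most

$$4\epsilon+3\left[\frac{(1+\epsilon)^2}{1-\epsilon}-1\right]\le14\epsilon .\tag{28}$$

To account for the change of fugacity, write the exact specific heat as

$$C=b^2\min_a\sum_s(E_s-a)^2\,\nu_s(1+\nu_s),$$

where $s$ runs over all one-particle states and $E_s$ are their energies. The logarithmic derivative of $\nu_s(1+\nu_s)$ with respect to $N_0$ is $(1+2\nu_s)/(1+N_0)\in(0,2)$. By (25), the change from $\lambda$ to $\tilde\lambda$ multiplies $C$ by a factor between $(1+\epsilon)^{-2}$ and $(1-\epsilon)^{-2}$. Together with (28), this gives a total error below $17\epsilon$.

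In the canonical ensemble we start from

$$\tilde\Xi=\Xi\,e^{-D},\qquad D=\sum_{j\ge1}\frac{\Delta(jb)}j\lambda^j,\qquad e^{-D}=\sum_{k\ge0}c_k(b)\lambda^k .$$

As is well known, the $N$-particle states with at least $k$ particles in the ground state correspond to all $(N-k)$-particle states, with the same energies. If $n_0$ is the ground state occupation and $\langle\cdot\rangle$ the exact canonical average, it follows that

$$\frac{\tilde Z_N}{Z_N}=\sum_{k=0}^Nc_k\frac{Z_{N-k}}{Z_N}=\langle Y\rangle,\qquad Y=\sum_{k=0}^{n_0}c_k(b).\tag{29}$$

Let $\theta_1=b/(e^b-1)$ and $\theta_2=b^2e^b/(e^b-1)^2$, which satisfy $\theta_1\le\theta_2\le1$. By (24), the sums of the absolute Taylor coefficients of $D$, $b\,\partial_bD$ and $b^2\partial_b^2D$ are at most $\epsilon\theta_1$, $\epsilon\theta_1$ and $\epsilon\theta_2$. This norm on power series is submultiplicative. For every $n_0$ we therefore have

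$$|Y-1|\le1.1\,\epsilon\theta_1,\qquad b|Y'|\le1.1\,\epsilon\theta_1,\qquad b^2|Y''|\le1.1\,\epsilon\theta_2,\tag{30}$$

where primes denote derivatives with respect to $b$.

Every $Z_N$ thus has relative error at most $1.1\epsilon$. The standard recursion $NZ_N=\sum_{j=1}^Nf(jb)Z_{N-j}$ splits into

$$N_0=\sum_{j=1}^N\frac{Z_{N-j}}{Z_N},\qquad N_e=\sum_{j=1}^Nz(jb)\frac{Z_{N-j}}{Z_N}.$$

All terms are positive, so these have relative errors below $4\epsilon$.

For the energy and the specific heat we need lower bounds. In a harmonic trap, the centre of mass along one axis is an independent oscillator, unaffected by the Bose symmetry. Hence $bU\ge\theta_1$ and $C\ge\theta_2\ge\theta_1^2$.

Let $E$ be the total energy and $X=b(E-U)$. Then $\langle X\rangle=0$, $\langle X^2\rangle=C$ and $\langle|X|\rangle\le\min(2bU,\sqrt C)$. Differentiating $\tilde Z_N=\sum Ye^{-bE}$ gives

$$b(U-\tilde U)=\frac{q_1}{q_0},\qquad\tilde C=\frac{q_2}{q_0}-\frac{q_1^2}{q_0^2},$$

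where

$$q_0=\langle Y\rangle,\qquad q_1=\langle bY'-X(Y-1)\rangle,\qquad q_2=\langle b^2Y''-2XbY'+X^2Y\rangle .$$

From (30) we find

$$|q_0-1|\le1.1\epsilon,\qquad|q_1|\le\epsilon\min(3.3\,bU,\ 2.2\sqrt C),\qquad|q_2-C|\le4.4\,\epsilon C .$$

The relative errors of $U$ and $C$ are therefore below $4\epsilon$ and $6\epsilon$. This completes the proof of (8).

We now prove the lower bounds, for which $\tilde z$ is any formula of the stated types. Suppose that one of $N_e$, $U$, $C$ has relative error at most $\eta$ for all $T$ and all large $N$. Let $N\to\infty$ at fixed $b$.

In the grand canonical ensemble, $\tilde\lambda\to1$ and $\tilde W_0\to\infty$. In the canonical ensemble, $\tilde Z_N$ is a partial sum of the Taylor coefficients of $(1-\lambda)\tilde\Xi$. This function is analytic in a disc of radius greater than one, so $\tilde Z_N$ and its $b$-derivatives converge to the corresponding values at $\lambda=1$. In both cases we get

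$$\Big|\sum_{j\ge1}j^p\Delta^{(k)}(jb)\Big|\le\eta\sum_{j\ge1}j^p|z^{(k)}(jb)|,$$

with $(k,p)=(0,0)$, $(1,0)$ or $(2,1)$ respectively.

We isolate the term $j=1$ on the left, multiply by $b^{6+k}$ and integrate over $b$. With $s=7+k-p\ge7$, this gives

$$(2-\zeta(s))\int_0^\infty x^{6+k}|\Delta^{(k)}|\,dx\le\eta\,\zeta(s)\int_0^\infty x^{6+k}|z^{(k)}|\,dx .$$

All these integrals are finite. Writing $\Delta$ as a $k$-fold integral of $\Delta^{(k)}$ from infinity, we conclude that

$$\delta\equiv\int_0^\infty x^6|\Delta(x)|\,dx\le K_0\,\eta\tag{31}$$

with an absolute constant $K_0$. It remains to bound $\delta$ from below.

For the family (5), the obstruction is the pole of $z$ at $x=2\pi i$. Consider

$$F(x)=x^3(1-e^{-x})^3\Delta(x)=x^3\left[1-(1-e^{-x})^3\right]-(1-e^{-x})^3x^3\tilde z(x).$$

Whatever the coefficients, $F(2\pi i)=(2\pi i)^3$ and $\int_0^\infty|F|\,dx\le\delta$. Also, $F$ is a combination of $x^le^{-nx}$ with $l<r$ and $1\le n\le m$, where we now set $m=M+3$.

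The transform $\hat F(t)=\int_0^\infty F(x)e^{tx}dx$ continues to a rational function with poles of order at most $r$ at $1,\dots,m$. So $\chi\hat F$ is analytic in the right half-plane and vanishes at infinity. On the imaginary axis $|\chi|=1$ and $|\hat F|\le\delta$. The maximum principle gives $|\hat F|\le\delta/|\chi|$ for $\mathrm{Re}\,t\ge0$. Since $F(x)$ is minus the sum of the residues of $\hat F(t)e^{-tx}$,

$$(2\pi)^3\le\frac\delta{2\pi}\oint\frac{e^{2\pi\,\mathrm{Im}\,t}}{|\chi(t)|}\,|dt| .\tag{32}$$

We integrate around the rectangle $0\le\mathrm{Re}\,t\le m^2$, $|\mathrm{Im}\,t|\le m\,\mathrm{Im}\,\tau_*+1$.

On the top side, $h(t/m)$ is largest on the hyperbola, where it is at most $h_*+K/m$. By (20), the integrand is at most $Km^{2r}\rho^m$ there. It is smaller on the bottom side. On the two vertical sides $1/|\chi|\le K$, and $2\pi\,\mathrm{Im}\,\tau_*\le h_*$ gives the same bound. The perimeter is at most $Km^2$, so $\delta\ge K^{-1}m^{-2r-2}\rho^{-m}$. With (31), this proves (9).

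For arbitrary shifts, the obstruction is that $P$ terms cannot imitate $2P$ different levels. List the shifts as $a_1,\dots,a_P$, repeating each $1+\deg p_a$ times, and put

$$B(t)=\prod_{i=1}^P\frac{t-a_i}{t+\bar a_i}.$$

At least $P$ of the integers $n=1,\dots,2P$ are at distance at least $1/2$ from every shift. For each shift $a$ we have $|n+\bar a|/|n-a|\le1+4P/|n-a|$. Among these integers, the $j$th nearest on either side of $a$ is at distance at least $j/2$. Summing over them,

$$\sum_n\ln\frac{|n+\bar a|}{|n-a|}\le2\sum_{j=1}^{2P}\ln\left(1+\frac{8P}j\right)=2\ln\binom{10P}{2P}\le20P\ln2 .$$

We sum over the shifts and average over $n$. This yields an $n\le2P$ with $|B(n)|\ge2^{-20P}$. For this $n$ define

$$\Theta(t)=\frac{B(t)}{(t+1)^2}\left(\frac{t-n}{t+n}\right)^3\prod_{k\le4P,\ k\ne n}\left(\frac{k-t}{k+t}\right)^4,$$

where $k$ runs over positive integers. Then $|\Theta(t)|\le|t+1|^{-2}$ in the right half-plane. Moreover,

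$$\prod_{k\le4P,\ k\ne n}\frac{|k-n|}{k+n}=\frac{2\,n!\,n!\,(4P-n)!}{(4P+n)!}\ge3^{-6P}.$$

Hence $|\Theta'''(n)|\ge e^{-\gamma_1P}$ with an absolute constant $\gamma_1$.

The functional $\mathcal L[F]=(2\pi i)^{-1}\int_{-i\infty}^{i\infty}\Theta\hat F\,dt$ satisfies $|\mathcal L[F]|\le\frac12\int_0^\infty|F|\,dx$ and $\mathcal L[x^le^{-ax}]=(-1)^l\Theta^{(l)}(a)$. We apply it to $(x+x_0)^3\Delta(x+x_0)$ with $x_0\ge1$. This function has $L^1$ norm at most $\delta$. The part coming from $\tilde z$ is annihilated, and level $k$ of $z$ contributes

$$g_k\,(-\partial_u)^3\left[\Theta(u)e^{-ux_0}\right]_{u=k}.$$

For $k\le4P$ this vanishes unless $k=n$. For $k>4P$ we use Cauchy's estimate on a circle of radius one. The result is

$$\frac\delta2\ge e^{-\gamma_1P-2Px_0}-6\sum_{k>4P}g_ke^{-(k-1)x_0}.$$

The sum is at most a constant times $P^2e^{-4Px_0}$. For a sufficiently large absolute constant $x_0$, the subtracted term is at most half of the first for all $P\ge1$. Then $\delta\ge e^{-(\gamma_1+2x_0)P}$, and (31) gives (10).

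Finally, let the trap be anisotropic with frequencies $\kappa_i\omega$, where $1=\kappa_1\le\kappa_2\le\kappa_3=\kappa$. We use (15) with $d=1$ along each axis:

$$1+z(x)=\prod_{i=1}^3\left[1+z_1(\kappa_ix)\right],\qquad1+\tilde z(x)=\prod_{i=1}^3\left[1+\tilde z_1(\kappa_ix)\right].\tag{33}$$

The resulting formulas contain polylogarithms of $\lambda\exp(-b\sum_in_i\kappa_i)$ with $0\le n_i\le M$. Any $r\ge2$ is now allowed, and $r=2$ gives $\rho=17+12\sqrt2\approx34$.

The error $\Delta$ is a sum of products of three factors. Each factor is $1+z_1(\kappa_ix)$ or $-\Delta_1(\kappa_ix)$, and at least one is of the second kind. Assume $\epsilon_1\le1$ and $k\le2$. For $x\ge1$, (23) gives $|\Delta^{(k)}|\le K\kappa^2\epsilon_1e^{-x}$.

For $x\le1$, the $k$th derivative of a factor of the second kind is at most $\kappa^4\epsilon_1x^{4-k}$. The $k$th derivative of any factor is at most $Kx^{-1-k}$. So $|\Delta^{(k)}|\le K\kappa^4\epsilon_1x^{2-k}$, and (24) holds with $\epsilon=K\kappa^4\epsilon_1$ once this is at most $1/100$.

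The argument following (24) used only three properties of the trap: the bounds $z,-z',z''\ge e^{-x}$, the inequality (27), and the centre of mass oscillator of frequency $\omega$. All three remain valid. We therefore have, in both ensembles and for all $N$ and $T$,

$$\left|\tilde Q/Q-1\right|\le K\kappa^4M^{4r+1}\rho^{-M},\qquad Q=N_0,\ N_e,\ U,\ C,\tag{34}$$

whenever the right side is at most $17/100$. The value of $M$ needed for a given accuracy grows at most logarithmically with the aspect ratio.

We do not claim that (34) is optimal for a given anisotropic trap. We have also not evaluated the constants $K$, nor optimized the powers of $M$ in (8) and (9) or the constant $\gamma$ in (10). For the isotropic trap, however, (8) and (9) determine the exponential rate exactly.

&nbsp;
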